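\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vect}{vec}

\title{\sffamily Optimal dense materialization\\beyond the stabilizer formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

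\begin{abstract}
Stabilizer states and Clifford gates have short classical descriptions, and Cha and Lee recently showed how to expand them into full vectors and matrices with $O(2^n)$ and $O(4^n)$ word operations. Universal computation also needs non-Clifford gates, for which the available routes to a dense object bring back a polynomial overhead. Here we remove that overhead for two large classes. The output state of any Clifford circuit containing up to $n$ Pauli rotations of arbitrary angle can be materialized in $O(2^n)$ time, and the matrix of any such circuit with up to $2n$ rotations in $O(4^n)$ time. The first bound also covers a Clifford gate applied to an arbitrary product state. Every gate in the third level of the Clifford hierarchy can likewise be materialized in $O(4^n)$ time, however many rotations it requires. For stabilizer states and Clifford gates themselves we gain a further factor of $n$: their exact symbolic forms can be written with $O(2^n)$ and $O(4^n)$ \emph{bit} operations, or with $O(2^n/n)$ and $O(4^n/n)$ word operations when the output is packed. This last result extends to every local dimension, prime or composite. All of these bounds match the size of the output.
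\end{abstract}

\section{Introduction}

The stabilizer formalism describes a quantum state by the Pauli operators that fix it, and a Clifford gate by the way it permutes Pauli operators \cite{dehaene,aaronson}. Both descriptions have $O(n^2)$ bits for $n$ qubits. Short descriptions persist some way outside the formalism. A \emph{doped} circuit is a Clifford circuit with a limited number of non-Clifford rotations. A gate in the \emph{third level} of the Clifford hierarchy is a unitary that conjugates Pauli operators to Clifford gates \cite{gottesmanchuang}. These are the basic non-Clifford objects of fault-tolerant computation.

Short descriptions often have to be expanded. Testing a simulator, handing a state to a Schr\"odinger solver, and checking a synthesized gate all call for the list of amplitudes or matrix entries in the computational basis. Such a list has $2^n$ or $4^n$ entries, so the best one can hope for is constant work per entry.

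De Silva, Salmon and Yin obtained $O(n2^n)$ time for stabilizer states and $O(n4^n)$ time for Clifford gates \cite{desilva25}. Cha and Lee reached $O(2^n)$ and $O(4^n)$ by caching a parity word along a Gray code walk, and also treated states of fixed odd prime local dimension \cite{chalee}. Two overheads remain. First, their result stops at the boundary of the stabilizer formalism. Their routine for applying a Pauli operator handles $t$ rotations in $O((1+t)2^n)$ time, which is $O(n2^n)$ for a Clifford gate acting on $n$ magic states. Their column recurrence extends to third-level gates \cite{desilva21}, but each column then needs a dense Clifford application, and the total is $O(n4^n)$. Second, their bounds count operations on $\Theta(n)$-bit words, although a stabilizer amplitude takes one of only five values up to a common scalar.

Near-Clifford simulators do not remove the first overhead. Methods based on stabilizer rank \cite{bravyigosset} or rank-width \cite{kuyanov} aim at individual amplitudes or samples and allow polynomial factors. Frame-based simulators \cite{yoder,clifft,symft} keep a small coefficient vector in a basis that differs from the computational one by a Clifford gate. After $n$ rotations that vector can have $2^n$ entries, and changing the basis with a fast Walsh--Hadamard transform costs $O(n2^n)$ again.

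Here we address both overheads. A vector fixed by $n-\nu$ independent Pauli operators is determined by $2^\nu$ of its own computational basis amplitudes, which we call its \emph{core}. We show that a short linear combination of Pauli operators can be applied directly to a core, in time proportional to the size of the new core. No change of basis is left over at the end. Each rotation at most doubles the core, so the costs of the first $n$ rotations form a geometric series with sum $O(2^n)$ (Corollary~\ref{cor:doped}). The case of no rotations is the qubit result of \cite{chalee}.

Third-level gates need a different argument, since they may require many more than $2n$ rotations. We show that each of them keeps at least $\log_2(n+1)$ independent Pauli symmetries, so its core has at most $4^n/(n+1)$ entries. We also show that $2n$ passes over the core suffice to build it. The two factors cancel and leave $O(4^n)$ (Theorem~\ref{thm:third}).

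For the second overhead we replace the Gray walk by a recursion in which a call responsible for $j$ qubits handles only $O(j)$ bits. Most calls have small $j$, so the bit cost per amplitude is constant on average. The recursion works in every local dimension, writes its output in order, and needs only polynomial working space (Theorem~\ref{thm:bits}). Table~\ref{tab:summary} collects the bounds.

\begin{table}[t]
\centering
\caption{Costs of dense materialization. The middle column lists what the routines of Cha and Lee \cite{chalee} give, combined with standard dense gate application where needed. Costs are in word operations unless stated otherwise.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
Task & From \cite{chalee} & This work\\
\midrule
Circuit with $t\le n$ rotations $\to$ state vector & $O((1+t)2^n)$ & $O(2^n)$\\
Clifford gate on a product state $\to$ state vector & $O(n2^n)$ & $O(2^n)$\\
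Circuit with $t\le 2n$ rotations $\to$ matrix & $O((1+t)4^n)$ & $O(4^n)$\\
Third-level gate $\to$ matrix & $O(n4^n)$ & $O(4^n)$\\
\midrule
Stabilizer state, bit operations & $O(n2^n)$ & $O(2^n)$\\
Clifford matrix, bit operations & $O(n4^n)$ & $O(4^n)$\\
Stabilizer state, packed output & $O(2^n)$ & $O(2^n/n)$\\
Clifford matrix, packed output & $O(4^n)$ & $O(4^n/n)$\\
Local dimensions, stabilizer states & fixed primes & all\\
Local dimensions, Clifford matrices & $2$ & all\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients have earlier sources. Describing an invariant vector by one amplitude per orbit is standard; see Van den Nest \cite{vandennest}. The loss of at most one stabilizer generator per rotation underlies stabilizer nullity \cite{beverland,grewal}. The normal form that we compute for third-level gates was shown to exist by Beigi and Shor \cite{beigishor}. Our symmetry count uses an algebra due to Caranti, Dalla Volta and Sala \cite{caranti}, which also appears in the classification of third-level permutations by He, Robitaille and Tan \cite{hrt}. For a quadratic polynomial on a whole vector space over a fixed prime field, constant work per value was achieved in \cite{fes,furue}. Relative to those works, Section~\ref{sec:bits} adds arbitrary supports with sequential output, composite dimensions, and a bound that is uniform in the dimension. Its cost analysis follows the same principle as the recursion for all principal minors in \cite{griffin}. To our knowledge the bounds in the upper half of Table~\ref{tab:summary} are new.

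\section{Preliminaries}

\subsection{Labels, words and bits}

Basis states of $n$ qudits of dimension $\ell\ge2$ are labeled by $x\in\Z_\ell^n$, and $\psi(x)=\langle x|\psi\rangle$. Dense vectors are listed in increasing order of $\sum_jx_j\ell^{j-1}$. We write $e_j$ for the standard basis vectors, $a_+=\max\{a,0\}$, and $\poly(n)$ for a fixed polynomial. Sections~\ref{sec:core}--\ref{sec:third} concern qubits, so labels there are added in $\F_2^n$.

Unless we say otherwise, time is measured on the word RAM with $\Theta(n)$-bit words used in \cite{chalee}. A complex number occupies $O(1)$ cells, and a complex addition or multiplication takes one step. Remarks~\ref{rem:exactT} and~\ref{rem:exact3} show that exact integer arithmetic suffices for Clifford+$T$ circuits and for third-level gates. By \emph{bit operations} we mean steps of a multitape Turing machine, which has no random access.

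\subsection{Pauli operators and stabilizer groups}

Let $\xi=e^{\ii\pi/\ell}$, so that $\xi=\ii$ for qubits. Following \cite{hostens}, a Pauli operator is $P=\xi^\kappa X(w)Z(u)$ with $\kappa\in\Z_{2\ell}$ and $w,u\in\Z_\ell^n$, acting by
\begin{equation}
P\ket x=\xi^{\kappa+2u\cdot x}\ket{x+w}.
\label{eq:pauli}
\end{equation}
We call $w$ its \emph{$X$-part} and $(w\,|\,u)$ its \emph{label}. The operators $X_j=X(e_j)$ and $Z_j=Z(e_j)$ act on qudit $j$.

A \emph{stabilizer group} $S$ is an abelian group of Pauli operators containing no scalar other than $I$. A vector is \emph{$S$-invariant} if every element of $S$ fixes it. If the invariant vectors form a line, a unit vector on that line is a \emph{stabilizer state}. A stabilizer group on $N$ qubits has order $2^{N-\nu}$ for some $0\le\nu\le N$, and we call $\nu$ its \emph{nullity}. It is given by $N-\nu$ independent generators. Stabilizer states correspond to $\nu=0$.

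A unitary $C$ is \emph{Clifford} if it conjugates Pauli operators to Pauli operators. Its \emph{tableau} lists all $CX_jC^\dagger$ and $CZ_jC^\dagger$. To treat matrices as vectors on $2n$ qudits, put $\vect(A)=\sum_{z,x}A_{zx}\ket z\ket x$. Then
\begin{equation}
(B\otimes D)\vect(A)=\vect(BAD^\top).
\label{eq:vec}
\end{equation}

\begin{fact}
\label{fact:choi}
If $C$ is Clifford, then $\ell^{-n/2}\vect(C)$ is a stabilizer state with generators $CX_jC^\dagger\otimes X_j$ and $CZ_jC^\dagger\otimes Z_j^{-1}$, $1\le j\le n$.
\end{fact}

Indeed, these operators commute, and by Eq.~\eqref{eq:vec} they fix $\vect(A)$ exactly when $C^\dagger A$ commutes with all $X_j$ and $Z_j$, that is, when $C^\dagger A$ is a scalar.

\subsection{The algorithmic problems}

Besides stabilizer generators and Clifford tableaux, we accept two kinds of input on $n$ qubits.

\begin{definition}[Doped circuit]
A \emph{$t$-doped circuit} is a product $U=C_tR_t\cdots C_1R_1C_0$. Each $C_j$ is a Clifford gate given by its tableau, and each $R_j=\alpha_jI+\beta_jP_j$ is given by a Pauli operator $P_j$ and two complex numbers.
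\end{definition}

The $T$ gate and all rotations $e^{\ii\theta P}$ about a Hermitian Pauli operator have the form of $R_j$. We do not require $R_j$ to be unitary, so postselected Pauli measurements are included.

\begin{definition}[Third-level gate]
A unitary $U$ is a \emph{third-level gate} if $UPU^\dagger$ is Clifford for every Pauli operator $P$. It is given by its \emph{conjugate tuple} \cite{desilva21}, the list of all $UX_jU^\dagger$ and $UZ_jU^\dagger$. Each member is specified as a scalar times a circuit of $O(n^2)$ Hadamard, phase and CNOT gates.
\end{definition}

Every Clifford gate has such a circuit \cite{aaronson}. The task is always to list every entry of the state or matrix described by the input. As in \cite{desilva25,chalee}, the input leaves one global phase free, and any choice of it is accepted.

\section{Cores and the symmetry invariant}
\label{sec:core}

This section works with $N$ qubits. Later $N=n$ for states and $N=2n$ for matrices.

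\subsection{Affine and quadratic maps}

Call $q:\F_2^m\to\Z_4$ \emph{quadratic} if, with bits read as the integers $0$ and $1$,
\[
q(y)=c+\sum_ja_jy_j+2\sum_{i<j}B_{ij}y_iy_j
\]
for some $c,a_j\in\Z_4$ and some symmetric binary matrix $B$ with zero diagonal. Sums of quadratic maps are quadratic, and so is $2\lambda$ for every affine $\lambda:\F_2^m\to\F_2$.

\begin{lemma}[Substitution]
\label{lem:subst}
If $q$ is quadratic and $\mu$ is affine over $\F_2$, then $q\circ\mu$ is quadratic, and its coefficients can be computed in polynomial time.
\end{lemma}

\begin{proof}
Each coordinate $\mu_j(y)$ is the parity of an integer $s_j(y)$ that is a sum of some of the $y_i$ and a constant bit. The parity of an integer $s$ is congruent to $s^2$ modulo $4$. Hence $a_j\mu_j\equiv a_js_j^2$ and $2\mu_i\mu_j\equiv2s_is_j$ modulo $4$. Expanding with $y_i^2=y_i$ gives the required form.
\end{proof}

\begin{lemma}[Tabulation]
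\label{lem:tab}
Let $m,m'\le N$. All values of an affine map $\mu:\F_2^m\to\F_2^{m'}$, or of a quadratic map $q:\F_2^m\to\Z_4$, can be listed in $O(2^m+N^2)$ time.
\end{lemma}

\begin{proof}
Pack the coefficients into words in $O(N^2)$ time. For $j=1,\dots,m$, extend the table from the vectors $y$ supported on the first $j-1$ coordinates to the vectors $y+e_j$, using
\[
\mu(y+e_j)=\mu(y)+\bigl(\mu(e_j)+\mu(0)\bigr),
\qquad
q(y+e_j)=q(y)+a_j+2(By)_j.
\]
For the second rule, first tabulate the linear map $y\mapsto By$, which is the parity word of \cite{chalee}. Every new entry costs $O(1)$.
\end{proof}

\subsection{Rewriting an invariant vector}

The next lemma extends the quadratic form description of stabilizer states \cite{dehaene} to all vectors in a stabilizer code.

\begin{lemma}[Reconstruction from representatives]
\label{lem:chart}
Given a stabilizer group $S$ of nullity $\nu$, one can compute in $\poly(N)$ time affine maps $r:\F_2^\nu\to\F_2^N$, $L:\F_2^N\to\F_2^\nu$ and $E:\F_2^N\to\F_2^m$ with $m\le N$, and a quadratic map $q$ on $\F_2^N$, such that every $S$-invariant vector satisfies
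\begin{equation}
\psi(x)=\ind{E(x)=0}\;\ii^{q(x)}\;\psi\bigl(r(L(x))\bigr)
\qquad\text{for all }x\in\F_2^N.
\label{eq:chart}
\end{equation}
\end{lemma}

\begin{proof}
Perform Gaussian elimination on the $X$-parts, implementing each row operation as a product of generators. This gives generators $g_i=\ii^{\kappa_i}X(w_i)Z(u_i)$, $1\le i\le k$, with independent $w_i$, and $m=N-\nu-k$ diagonal generators. The labels of the diagonal generators are independent, because $S$ contains no nontrivial scalar. The points $x$ for which all of them fix $\ket x$ therefore form an affine subspace $F=h+F_0$ of dimension $k+\nu$. Every invariant vector vanishes outside $F$. Since $g_i$ commutes with the diagonal generators, $w_i\in F_0$.

Extend $w_1,\dots,w_k$ by $b_1,\dots,b_\nu$ to a basis of $F_0$, and then by $c_1,\dots,c_m$ to a basis of $\F_2^N$. The expansion
\[
x=h+\sum_{i=1}^k\epsilon_i(x)w_i+\sum_{i=1}^\nu L_i(x)b_i+\sum_{i=1}^mE_i(x)c_i
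\]
defines affine maps $\epsilon,L,E$, and $E(x)=0$ exactly when $x\in F$. Put $r(y)=h+\sum_iy_ib_i$.

Fix $x\in F$, and write $\epsilon=\epsilon(x)$ and $y=L(x)$. By Eq.~\eqref{eq:pauli}, the element $g=g_k^{\epsilon_k}\cdots g_1^{\epsilon_1}$ of $S$ maps $\ket{r(y)}$ to $\ii^{\theta(\epsilon,y)}\ket x$, where
\[
\theta(\epsilon,y)=\sum_i\epsilon_i\bigl(\kappa_i+2u_i\cdot r(y)\bigr)+2\sum_{j<i}\epsilon_i\epsilon_j\,u_i\cdot w_j.
\]
The coefficient of $\ket x$ in $g\psi=\psi$ gives $\psi(x)=\ii^{\theta(\epsilon,y)}\psi(r(y))$. The map $\theta$ is quadratic in $(\epsilon,y)$, so $q(x)=\theta(\epsilon(x),L(x))$ is quadratic by Lemma~\ref{lem:subst}.
\end{proof}

\begin{definition}[Chart and core]
The data $(r,L,E,q)$ form a \emph{chart} of $S$. The \emph{core} of an $S$-invariant vector $\psi$ in this chart is the array $f[y]=\psi(r(y))$, $y\in\F_2^\nu$. For the trivial group we take $r$ to be the identity, so that the core is the full vector.
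\end{definition}

We fix one chart for each group that occurs. The group need not contain every Pauli symmetry of $\psi$, and $\psi$ may be zero.

\subsection{Updating a core}

Algorithm~\ref{alg:transfer} applies an operator and changes the group in the same pass.

\begin{algorithm}[ht]
\caption{$\textsc{Transfer}(S,f,A,S')$}
\label{alg:transfer}
\begin{algorithmic}[1]
\Require Core $f$ of an $S$-invariant vector $\psi$, a linear combination $A$ of $s$ Pauli operators, and a stabilizer group $S'$ of nullity $\nu'$ that fixes $A\psi$
\Ensure Core $f'$ of $A\psi$ for $S'$
\State Let $(r,L,E,q)$ and $(r',L',E',q')$ be the charts of $S$ and $S'$
\State Set $f'$ to the zero array of length $2^{\nu'}$
\For{each term $c\,X(w)Z(u)$ of $A$}
  \State Define $\mu(y)=r'(y)+w$
  \State Tabulate $E\circ\mu$, $L\circ\mu$ and $\varphi=2u\cdot\mu+q\circ\mu$ on $\F_2^{\nu'}$
  \For{each $y\in\F_2^{\nu'}$ with $E(\mu(y))=0$}
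    \State $f'[y]\gets f'[y]+c\,\ii^{\varphi(y)}f[L(\mu(y))]$
  \EndFor
\EndFor
\State \Return $f'$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Core update]
\label{lem:transfer}
Algorithm~\ref{alg:transfer} returns the core of $A\psi$ in time $O\bigl(s(2^{\nu'}+\poly(N))\bigr)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:pauli}, the amplitude of $X(w)Z(u)\psi$ at $r'(y)$ is $\ii^{2u\cdot\mu(y)}\psi(\mu(y))$. By Eq.~\eqref{eq:chart}, this equals $\ind{E(\mu(y))=0}\,\ii^{\varphi(y)}f[L(\mu(y))]$. Summing over the terms gives $f'[y]=(A\psi)(r'(y))$.

The maps $E\circ\mu$ and $L\circ\mu$ are affine, and $\varphi$ is quadratic by Lemma~\ref{lem:subst}. For each term, their coefficients take $\poly(N)$ time and their tables take $O(2^{\nu'}+N^2)$ time by Lemma~\ref{lem:tab}. The inner loop spends $O(1)$ time on each $y$.
\end{proof}

\section{Optimal materialization of doped circuits}
\label{sec:doped}

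\subsection{Growing the core}

Algorithm~\ref{alg:doped} begins with a single amplitude and gives up a symmetry only when the next operator has a term that anticommutes with it.

\begin{algorithm}[ht]
\caption{}
\label{alg:doped}
\begin{algorithmic}[1]
\Require Stabilizer group $S_0$ of an $N$-qubit stabilizer state $\psi_0$, and operators $A_1,\dots,A_t$, where $A_j$ is a linear combination of $s_j$ Pauli operators
\Ensure Full vector $A_t\cdots A_1\psi_0$
\State $f\gets(2^{-k/2})$, where $k$ is the rank of the $X$-parts of $S_0$
\For{$j=1$ to $t$}
  \State $S_j\gets$ the subgroup of $S_{j-1}$ that commutes with every Pauli term of $A_j$
  \State $f\gets\textsc{Transfer}(S_{j-1},f,A_j,S_j)$
\EndFor
\State \Return $\textsc{Transfer}(S_t,f,I,\{I\})$
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{theorem}
\label{thm:doped-correct}
Algorithm~\ref{alg:doped} returns $A_t\cdots A_1\psi_0$ for one choice of the global phase of $\psi_0$.
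\end{theorem}

\begin{proof}
Let $\psi_j=A_j\cdots A_1\psi_0$. We claim that $\psi_j$ is $S_j$-invariant and that $f$ is its core after $j$ iterations.

\textbf{Base case.} The group $S_0$ has nullity zero, so the core has one entry. By the proof of Lemma~\ref{lem:chart}, $\psi_0$ is supported on $2^k$ labels, where its amplitudes have the same modulus as that entry. The modulus is thus $2^{-k/2}$, and we choose the global phase that makes the entry positive.

\textbf{Induction step.} An element $g\in S_j$ commutes with $A_j$ and lies in $S_{j-1}$. Hence $g\psi_j=A_jg\psi_{j-1}=\psi_j$. Lemma~\ref{lem:transfer} applies and yields the core of $\psi_j$.

The last call returns the core of $\psi_t$ for the trivial group, which is the full vector.
\end{proof}

\subsection{Complexity and optimality}

\begin{theorem}
\label{thm:doped}
Let $\delta_j$ be the dimension of the subspace of $\F_2^{2N}$ spanned by the labels of the Pauli terms of $A_1,\dots,A_j$. Algorithm~\ref{alg:doped} uses $O(2^N)$ working space and runs in time
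\[
O\Bigl(2^N+\sum_{j=1}^ts_j\bigl(2^{\min\{\delta_j,N\}}+\poly(N)\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Choose a basis of that subspace, and record for each $g\in S_0$ which of the corresponding $\delta_j$ Pauli operators anticommute with $g$. This is a homomorphism $S_0\to\F_2^{\delta_j}$ with kernel $S_j$. Therefore $S_j$ has nullity at most $\min\{\delta_j,N\}$. Its generators are obtained from those of $S_{j-1}$ by linear algebra in $s_j\poly(N)$ time. Lemma~\ref{lem:transfer} bounds the cost of the $j$-th update, and bounds the last call by $O(2^N)$. At any moment we hold two cores and $O(1)$ tables.
\end{proof}

\begin{corollary}[From a doped circuit to its state and matrix]
\label{cor:doped}
For a $t$-doped circuit $U$ on $n$ qubits, the vector $U\ket{0^n}$ and the matrix $U$ can be materialized in time
\[
O\bigl((1+(t-n)_+)\,2^n\bigr)
\qquad\text{and}\qquad
O\bigl((1+(t-2n)_+)\,4^n\bigr),
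\]
respectively. These bounds are asymptotically optimal for $t\le n+O(1)$ and $t\le2n+O(1)$, respectively.
\end{corollary}

\begin{proof}
Commute the Clifford gates to the start of the circuit. With $D_j=C_t\cdots C_j$,
\[
U=A_t\cdots A_1D_0,
\qquad
A_j=\alpha_jI+\beta_jD_jP_jD_j^\dagger.
\]
Tableau multiplication produces these data in $(t+1)\poly(n)$ time. For the state, take $N=n$ and $\psi_0=D_0\ket{0^n}$. For the matrix, take $N=2n$, the operators $A_j\otimes I$, and $\psi_0=2^{-n/2}\vect(D_0)$, and multiply the result by $2^{n/2}$. This is valid by Fact~\ref{fact:choi} and Eq.~\eqref{eq:vec}.

In both cases $s_j\le2$ and $\delta_j\le j$, and
\[
\sum_{j=1}^t2^{\min\{j,N\}}\le2^{N+1}+(t-N)_+2^N.
\]
The polynomial terms are absorbed because $t\le N+(t-N)_+$. Optimality in the stated ranges holds because $2^N$ entries must be written.
\end{proof}

\begin{corollary}[Product inputs and single-qubit layers]
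\label{cor:product}
Let $C$ and $C'$ be Clifford gates. For arbitrary single-qubit states $\phi_j$ and arbitrary $2\times2$ matrices $Q_j$, the vector $C(\phi_1\otimes\cdots\otimes\phi_n)$ can be materialized in $O(2^n)$ time, and the matrix $C(Q_1\otimes\cdots\otimes Q_n)C'$ in $O(4^n)$ time.
\end{corollary}

\begin{proof}
Writing $\phi_j=(\alpha_jI+\beta_jX)\ket0$ reduces the first claim to Corollary~\ref{cor:doped} with $t=n$. For the second, regard $Q_j$ as acting on qubit $j$, and apply Theorem~\ref{thm:doped} to $\vect(CC')$ and $A_j=CQ_jC^\dagger\otimes I$. Here $s_j\le4$ and $\delta_j\le2j$, and $\sum_{j\le n}4^j=O(4^n)$.
\end{proof}

\begin{remark}[Exact arithmetic for Clifford+$T$ circuits]
\label{rem:exactT}
With $\omega=e^{\ii\pi/4}$ we have $2T=(1+\omega)I+(1-\omega)Z$. Use $2T$ in place of $T$, start from the core $(1)$, and report the normalization separately. Every entry is then $a_0+a_1\omega+a_2\omega^2+a_3\omega^3$ with integers satisfying $\sum_i|a_i|\le4^t$. For $t=O(n)$ these fit in $O(1)$ words, so Corollary~\ref{cor:doped} holds with exact output on the integer word RAM.
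\end{remark}

\begin{example}[Two operators on a Bell pair]
Let $\psi_0=(\ket{00}+\ket{11})/\sqrt2$, $A_1=\alpha I+\beta Z_1$ and $A_2=\alpha'I+\beta'X_1$. Put $a_\pm=(\alpha\pm\beta)/\sqrt2$. The successive cores are as follows.
\begin{center}
\begin{tabular}{clll}
\toprule
$j$ & $S_j$ & Stored labels $x_1x_2$ & Core\\
\midrule
0 & $\langle X_1X_2,Z_1Z_2\rangle$ & $00$ & $1/\sqrt2$\\
1 & $\langle Z_1Z_2\rangle$ & $00,\ 11$ & $a_+,\ a_-$\\
2 & $\{I\}$ & $00,\ 10,\ 01,\ 11$ & $\alpha'a_+,\ \beta'a_+,\ \beta'a_-,\ \alpha'a_-$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\section{Optimal materialization of third-level gates}
\label{sec:third}

A unitary is \emph{monomial} if it has the form $M=\sum_xm_x\ket{\pi(x)}\bra x$ for a permutation $\pi$ of $\F_2^n$. We first write a third-level gate as a monomial unitary between two short products of Clifford rotations. We then show that the monomial factor has a small core, and apply the rotations to that core.

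\subsection{Clifford rotations and Lagrangian subspaces}

For $v=(w\,|\,u)\in\F_2^{2n}$, let $P_v$ be the tensor product of $I,X,Y,Z$ with label $v$. Two such operators commute exactly when $[v,v']=w\cdot u'+u\cdot w'$ is zero. A subspace is \emph{isotropic} if this form vanishes on it, and \emph{Lagrangian} if it also has dimension $n$. A Lagrangian subspace equals its orthogonal complement. The labels of the diagonal Pauli operators form a Lagrangian subspace $\Lambda_Z$.

A Clifford gate $C$ induces a linear map $\widehat C$ that preserves the form, through $CP_vC^\dagger=\pm P_{\widehat Cv}$. The rotation
\[
K_v=\frac{I+\ii P_v}{\sqrt2}
\]
is Clifford and induces the transvection $v'\mapsto v'+[v,v']v$. Building Clifford gates from transvections is standard \cite{koenig}, and we need the following version.

\begin{lemma}
\label{lem:lagrangian}
Given a Lagrangian subspace $\Lambda$, one can find in polynomial time a product $C$ of at most $n$ rotations $K_v$ with $\widehat C\Lambda_Z=\Lambda$.
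\end{lemma}

\begin{proof}
Start with $\Lambda'=\Lambda_Z$. While $\Lambda'\ne\Lambda$, choose $a\in\Lambda'\setminus\Lambda$. Since $\Lambda=\Lambda^\perp$, some $b\in\Lambda$ has $[a,b]=1$, and then $b\notin\Lambda'$. The map $\widehat K_{a+b}$ sends $a$ to $b$ and fixes $\Lambda\cap\Lambda'$ pointwise. Replacing $\Lambda'$ by its image increases $\dim(\Lambda\cap\Lambda')$, which can happen at most $n$ times.
\end{proof}

\begin{fact}
\label{fact:affine}
If a Clifford gate $C$ satisfies $\widehat C\Lambda_Z=\Lambda_Z$, then it is monomial, and its permutation is an affine map computable from its tableau. Every monomial Clifford gate satisfies this hypothesis.
\end{fact}

For the first statement, write $C^\dagger Z_jC=(-1)^{a_j}Z(\rho_j)$. Then $C\ket z$ is an eigenvector of each $Z_j$ with eigenvalue $(-1)^{a_j+\rho_j\cdot z}$. The second holds because a monomial unitary conjugates diagonal matrices to diagonal matrices.

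\subsection{Computing a monomial normal form}

The existence of the following decomposition is the theorem of Beigi and Shor \cite{beigishor}. A proof through an invariant Lagrangian subspace also appears in \cite{marcus}. We give a constructive proof because we need the running time.

\begin{lemma}[Normal form]
\label{lem:normal}
From the conjugate tuple of a third-level gate $U$, one can compute in $O(4^n)$ time a decomposition $U=C_1MC_2^\dagger$, up to a global phase. Here $C_1$ and $C_2$ are products of at most $n$ rotations $K_v$ each, and $M$ is a monomial third-level gate given by the tables of $\pi(x)$ and $m_x$.
\end{lemma}

\begin{proof}
Put $G_v=UP_vU^\dagger$. The input consists of the gates $G_{e_j}$, $1\le j\le 2n$. Every $G_v$ is a known power of $\ii$ times a product of at most $2n$ of them, so it has a known circuit of polynomial size.

\textbf{The left factor.} The gates $G_{e_j}$ square to $I$ and commute up to sign. Hence the binary matrices $\Delta_j=\widehat G_{e_j}+I$ commute and square to zero. Such operators have a common nonzero kernel vector on any nonzero space on which they act. To find one, start from any $v\ne0$ and, for each $j$ in turn, replace $v$ by $\Delta_jv$ if that vector is nonzero.

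Suppose that $\Lambda$ is isotropic, is invariant under every $\widehat G_{e_j}$, and has dimension less than $n$. Then $\Lambda^\perp$ is invariant as well, and $\Lambda^\perp/\Lambda\ne0$. Adjoining a representative of a common kernel vector in this quotient gives a larger invariant isotropic subspace. Starting from $\Lambda=0$, we reach an invariant Lagrangian subspace $\Lambda_1$ in polynomial time. Lemma~\ref{lem:lagrangian} supplies $C_1$ with $\widehat C_1\Lambda_Z=\Lambda_1$.

\textbf{The right factor.} Each gate $G'_v=C_1^\dagger G_vC_1$ preserves $\Lambda_Z$. By Fact~\ref{fact:affine} it is monomial with an affine permutation $\sigma_v$, and $\sigma_{v+v'}=\sigma_v\sigma_{v'}$. The $G'_v$ span the space of all matrices, because the $P_v$ do. For each $z$, some $G'_v$ therefore has a nonzero entry in position $(z,0)$. Thus $\F_2^{2n}$ acts transitively on $\F_2^n$, and
\[
\Lambda_2=\{v:\sigma_v(0)=0\}
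\]
is a subspace of dimension $n$. For $v\in\Lambda_2$ and any $v'$, we have $\sigma_v(\sigma_{v'}(0))=\sigma_{v'}(\sigma_v(0))=\sigma_{v'}(0)$. So $\sigma_v$ is the identity and $G'_v$ is diagonal. Diagonal matrices commute, hence so do the $P_v$ with $v\in\Lambda_2$, and $\Lambda_2$ is Lagrangian.

To find $\Lambda_2$, tabulate the $2n$ affine maps $\sigma_{e_j}$. Then tabulate $\sigma_v(0)$ for all $v$ by the rule $\sigma_{v+e_j}(0)=\sigma_{e_j}(\sigma_v(0))$, at $O(1)$ cost per entry and $O(4^n)$ in total. Extracting a basis from the $2^n$ zeros of this table takes $\poly(n)2^n$ time. Lemma~\ref{lem:lagrangian} supplies $C_2$ with $\widehat C_2\Lambda_Z=\Lambda_2$.

\textbf{The middle factor.} Put $M=C_1^\dagger UC_2$. Then $MP_vM^\dagger=\pm G'_{\widehat C_2v}$ with a computable sign. In particular $M$ is a third-level gate and every $MZ_jM^\dagger$ is diagonal. The rank-one projector
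\[
M\ket x\bra xM^\dagger=\prod_{j=1}^n\frac{I+(-1)^{x_j}MZ_jM^\dagger}{2}
\]
is therefore diagonal for every $x$, so $M$ is monomial.

The diagonal entry of $MZ_jM^\dagger$ at $z$ is $(-1)^{\pi^{-1}(z)_j}$. Applying these $n$ operators to the all-ones vector thus reveals $\pi$. Fix the global phase by $m_0=1$. All other phases can then be read from
\[
\prod_{j=1}^n(I+MX_jM^\dagger)\ket{\pi(0)}=M\sum_x\ket x=\sum_xm_x\ket{\pi(x)}.
\]
This step applies $2n$ circuits of polynomial size to vectors of length $2^n$, which takes $\poly(n)2^n=O(4^n)$ time.
\end{proof}

\subsection{Symmetries of the monomial factor}

\begin{lemma}[Small affine hull]
\label{lem:hull}
Let $M$ be a monomial third-level gate on $n$ qubits with permutation $\pi$. The graph $\{(\pi(x),x):x\in\F_2^n\}$ lies in an affine subspace of $\F_2^{2n}$ with at most $4^n/(n+1)$ points.
\end{lemma}

\begin{proof}
We first construct the algebra of \cite{caranti,hrt}. For $a\in\F_2^n$, the gate $MX(a)M^\dagger$ is monomial and Clifford. By Fact~\ref{fact:affine}, its permutation $z\mapsto\pi(\pi^{-1}(z)+a)$ is affine. These permutations form an abelian group $\mathcal T$ in which every element squares to the identity. For each $b\in\F_2^n$, exactly one element $\tau_b\in\mathcal T$ sends $0$ to $b$. Define $b*z$ by
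\begin{equation}
\tau_b(z)=b+z+b*z.
\label{eq:product}
\end{equation}
Since $\tau_b$ is affine, $b*z$ is linear in $z$. The identity $\tau_b\tau_c(0)=\tau_c\tau_b(0)$ gives $b*c=c*b$, so the product is commutative and bilinear. The identity $\tau_b\tau_b(0)=0$ gives $b*b=0$. The linear parts of $\tau_b$ and $\tau_d$ commute, so $d*(b*c)=b*(d*c)$. By commutativity this says $(b*c)*d=b*(c*d)$. Thus $\mathcal A=(\F_2^n,*)$ is a commutative associative algebra in which all squares vanish.

Let $\mathcal A^j$ be the span of all products of $j$ elements. We have $\mathcal A^{n+1}=0$, because a product of $n+1$ basis vectors has a repeated factor. Let $b_1,\dots,b_k$ be a basis of a complement of $\mathcal A^2$. Writing each factor as a combination of the $b_i$ plus an element of $\mathcal A^2$ shows that $\mathcal A^j$ is spanned by $\mathcal A^{j+1}$ and the $j$-fold products of the $b_i$. Hence $\mathcal A$ is spanned by the nonempty products of distinct $b_i$. Counting them gives
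\begin{equation}
n\le2^k-1.
\label{eq:count}
\end{equation}

The vectors $u$ orthogonal to $\mathcal A^2$ form a space of dimension $k$. For such $u$, Eq.~\eqref{eq:product} gives $u\cdot\tau(z)+u\cdot z=u\cdot\tau(0)$ for all $\tau\in\mathcal T$ and all $z$. Taking $z=\pi(x)$ shows that, for every $a$, the value $u\cdot\pi(x+a)+u\cdot\pi(x)$ does not depend on $x$. So $\lambda_u(x)=u\cdot\pi(x)$ is affine. A basis of these $u$ yields $k$ independent affine equations $u\cdot z=\lambda_u(x)$ that hold on the graph. They have $2^{2n-k}$ solutions $(z,x)$, which is at most $4^n/(n+1)$ by Eq.~\eqref{eq:count}.
\end{proof}

\begin{remark}
For the vectors $u$ in the proof, $M^\dagger Z(u)M$ is a Pauli operator. Every third-level gate therefore conjugates at least $\log_2(n+1)$ independent commuting Pauli operators to Pauli operators. The existence of one such operator was shown in \cite{pllaha}. Equality holds in Eq.~\eqref{eq:count} for the gates on $2^k-1$ qubits constructed in \cite{hrt}, whose algebra has the nonempty squarefree monomials in $k$ variables as a basis.
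\end{remark}

\subsection{Dense matrix expansion}

\begin{algorithm}[ht]
\caption{}
\label{alg:third}
\begin{algorithmic}[1]
\Require Conjugate tuple of a third-level gate $U$ on $n$ qubits
\Ensure Full matrix of $U$, as $\vect(U)$
\State Compute $C_1$, $C_2$, $\pi$ and $(m_x)$ by Lemma~\ref{lem:normal}
\State Find independent equations $\rho_i\cdot(z,x)=c_i$ for the affine hull $F$ of the graph of $\pi$
\State $S\gets$ the group on $2n$ qubits generated by all $(-1)^{c_i}Z(\rho_i)$, with chart $(r,L,E,q)$
\State Set $f$ to the zero array of length $|F|$, then set $f[L(\pi(x),x)]\gets m_x$ for every $x$
\For{each rotation factor $K$ of $C_1\otimes\overline{C_2}$, in the order of application}
  \State $f\gets\textsc{Transfer}(S,f,K,KSK^\dagger)$
  \State $S\gets KSK^\dagger$
\EndFor
\State \Return $\textsc{Transfer}(S,f,I,\{I\})$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:third}
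Algorithm~\ref{alg:third} materializes any $n$-qubit third-level gate, up to a global phase, in $O(4^n)$ time. This is asymptotically optimal.
\end{theorem}

\begin{proof}
The vector $\vect(M)$ is supported on the graph of $\pi$, so it is invariant under the initial group $S$. That group is diagonal and has nullity $\nu=\dim F$. In its chart, $r$ is a bijection onto $F$ and $L$ restricts to its inverse. Line~4 therefore writes the core of $\vect(M)$.

By Eq.~\eqref{eq:vec}, $\vect(U)=(C_1\otimes\overline{C_2})\vect(M)$ up to phase. The operator $C_1\otimes\overline{C_2}$ is a product of at most $2n$ factors $K_v\otimes I$ and $I\otimes\overline{K_v}$. Each factor $K$ is a Clifford gate and a combination of two Pauli operators. If $\psi$ is $S$-invariant, then $K\psi$ is invariant under $KSK^\dagger$, which is a stabilizer group of the same nullity. By Lemma~\ref{lem:transfer}, the loop ends with the core of $\vect(U)$, and the last call expands it.

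Line~1 and the last call take $O(4^n)$ time. Lines~2--4 take $O(2^\nu+\poly(n)2^n)$ time, using Gaussian elimination on the $2^n$ points of the graph. Lemma~\ref{lem:hull} gives $2^\nu\le4^n/(n+1)$, so the loop takes
\[
2n\cdot O\Bigl(\frac{4^n}{n+1}+\poly(n)\Bigr)=O(4^n)
\]
time. The output has $4^n$ entries, which gives the matching lower bound.
\end{proof}

\begin{remark}[Exact arithmetic for third-level gates]
\label{rem:exact3}
A nonzero matrix entry of a circuit of Hadamard, phase and CNOT gates is an eighth root of unity times a power of $\sqrt2$ (see, e.g., \cite{bravyigosset}). Since the input gates square to $I$, their scalars are sixteenth roots of unity. The same then holds for the nonzero entries of each $MX_jM^\dagger$, and hence for all $m_x$. The dense steps in Lemma~\ref{lem:normal} still cost $\poly(n)2^n$ with exact numbers of polynomial length. If the factors $1/\sqrt2$ in the loop are reported separately, each core entry is a sum of at most $4^n$ sixteenth roots of unity. It is described by eight integers of $O(n)$ bits, so Theorem~\ref{thm:third} holds with exact output on the integer word RAM.
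\end{remark}

\section{Bit-optimal materialization of stabilizer states and Clifford gates}
\label{sec:bits}

We return to the tasks of \cite{chalee}, now in any local dimension $\ell\ge2$. A stabilizer state is given by $O(n)$ generators of its group $S$. Its \emph{symbolic form} consists of a scalar $\gamma$ and a string of $\ell^n$ symbols, where the symbol $q\in\Z_{2\ell}$ means the amplitude $\gamma\xi^q$ and the symbol $\bot$ means zero. Each symbol takes $\lceil\log_2(2\ell+1)\rceil$ bits, which is three for qubits.

\subsection{Triangular generators}

Let $W\subseteq\Z_\ell^n$ be the group of $X$-parts of $S$, and let $W_j$ consist of its elements that vanish in all coordinates above $j$. The $j$-th coordinates of the elements of $W_j$ form a subgroup $d_j\Z_\ell$, where $d_j$ is a positive divisor of $\ell$. The elimination below is that of the Howell form \cite{howell}.

\begin{lemma}
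\label{lem:triangular}
The support of the state is a coset $h+W$, on which all amplitudes have modulus $\gamma=\prod_j(d_j/\ell)^{1/2}$. In time polynomial in $n\log\ell$, one can compute $h$, all $d_j$, and elements $g_j=\xi^{\kappa_j}X(w_j)Z(u_j)$ of $S$ such that $w_j\in W_j$ has $j$-th coordinate $d_j\bmod\ell$.
\end{lemma}

\begin{proof}
Let $S^{(j)}$ be the subgroup of $S$ with $X$-parts in $W_j$. We go from generators of $S^{(j)}$ to generators of $S^{(j-1)}$, for $j=n,\dots,1$. Run Euclid's algorithm on the $j$-th coordinates of the $X$-parts, using replacements $G\gets G\,(G')^{-c}$, until at most one generator $G$ has a nonzero coordinate $a$. If there is none, put $d_j=\ell$ and $g_j=I$. Otherwise $d_j=\gcd(a,\ell)$, and we put $g_j=G^c$ with $ca\equiv d_j\pmod\ell$. The group is abelian, and $G^b$ lies in $S^{(j-1)}$ exactly when $\ell/d_j$ divides $b$. Replacing $G$ by $G^{\ell/d_j}$ therefore gives generators of $S^{(j-1)}$. The list never grows, so the process takes polynomial time.

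The final group $S^{(0)}$ consists of the diagonal elements of $S$. From $\ket\psi\bra\psi=|S|^{-1}\sum_{g\in S}g$ we get
\[
|\psi(x)|^2=\frac1{|S|}\sum_{g\in S^{(0)}}\bra xg\ket x.
\]
The summand is a character of $S^{(0)}$. The right side is $|S^{(0)}|/|S|=1/|W|$ if that character is trivial, and zero otherwise. Thus the support has $|W|=\prod_j\ell/d_j$ points. It is closed under translation by $W$, so it is one coset. Its points are the solutions of $\kappa+2u\cdot h\equiv0\pmod{2\ell}$ for the generators $\xi^\kappa Z(u)$ of $S^{(0)}$. A solution is found with the Smith normal form, which is computable in polynomial time together with its transformation matrices \cite{kannan}.
\end{proof}

\subsection{A recursion with shrinking frames}

Define $p_i(x)=\kappa_i+2u_i\cdot x$ and $B_{ij}=2u_i\cdot w_j$ in $\Z_{2\ell}$. Equation~\eqref{eq:pauli} and $g_j\psi=\psi$ give
\begin{equation}
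\psi(x+w_j)=\xi^{p_j(x)}\psi(x),
\qquad
p_i(x+w_j)=p_i(x)+B_{ij}.
\label{eq:move}
\end{equation}
Choose the global phase so that $\psi(h)=\gamma$. For a support point $x$ with $\psi(x)=\gamma\xi^q$, its \emph{frame of height $j$} is
\[
\Phi=(z,q,p),\qquad z=(x_1,\dots,x_j),\qquad p=(p_1(x),\dots,p_j(x)).
\]
The operation $\textsc{Move}_j$ first adds $p_j$ to $q$. For all $i\le j$, it then adds $B_{ij}$ to $p_i$ and the $i$-th coordinate of $w_j$ to $z_i$. By Eq.~\eqref{eq:move}, it turns the frame of $x$ into the frame of $x+w_j$. These two points agree in all coordinates above $j$.

\begin{algorithm}[ht]
\caption{$\textsc{Expand}(j,\Phi)$}
\label{alg:expand}
\begin{algorithmic}[1]
\Require A frame $\Phi=(z,q,p)$ of height $j$, passed by value, or $\Phi=\bot$
\If{$j=0$}
  \State Append $\bot$ to the output if $\Phi=\bot$, and append $q$ otherwise
  \State \Return
\EndIf
\While{$\Phi\ne\bot$ and $z_j\ge d_j$} \Comment{residues are stored in $\{0,\dots,\ell-1\}$}
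  \State $\Phi\gets\textsc{Move}_j(\Phi)$
\EndWhile
\For{$a=0$ to $\ell-1$}
  \If{$\Phi\ne\bot$ and $z_j=a$}
    \State $\textsc{Expand}(j-1,\Phi')$, where $\Phi'$ is $\Phi$ without $z_j$ and $p_j$
    \State $\Phi\gets\textsc{Move}_j(\Phi)$
  \Else
    \State $\textsc{Expand}(j-1,\bot)$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and complexity}

\begin{theorem}
\label{thm:bits-correct}
Called on the frame of height $n$ of the point $h$, Algorithm~\ref{alg:expand} writes the symbol string of the state in order.
\end{theorem}

\begin{proof}
The call $\textsc{Expand}(j,\bot)$ writes $\ell^j$ copies of $\bot$. We show by induction on $j$ that a call on the frame of a support point $x$ writes, in order, the symbols of all labels that agree with $x$ above coordinate $j$.

\textbf{Base case.} For $j=0$ the only such label is $x$, and its symbol is $q$.

\textbf{Induction step.} By Lemma~\ref{lem:triangular}, the support points among these labels form the set $x+W_j$. Their $j$-th coordinates are exactly $a_0,a_0+d_j,\dots,a_0+\ell-d_j$, where $a_0=x_j\bmod d_j$. Throughout the call, $\Phi$ is the frame of a point of $x+W_j$, and each move adds $d_j$ to $z_j$ modulo $\ell$. The while loop therefore stops at $z_j=a_0$ after fewer than $\ell$ moves.

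In the for loop, the test succeeds at each listed value in turn. After the last one $z_j$ returns to $a_0$, and the test does not succeed again. When it succeeds, $\Phi'$ is the frame of a support point with $j$-th coordinate $a$, and the induction hypothesis gives the correct block. For every other $a$ the block contains no support point and is correctly filled with $\bot$.
\end{proof}

\begin{theorem}
\label{thm:bits}
The symbolic form of an $n$-qudit stabilizer state can be computed from its generators
\begin{enumerate}
\item[(i)] in $O(\ell^n\log\ell)$ bit operations, with a constant independent of $n$ and $\ell$, using a one-way output tape and $\poly(n\log\ell)$ bits of working space;
\item[(ii)] for fixed $\ell$, in $O(\ell^n/n)$ word operations, with $\Theta(n)$ symbols packed into each word.
\end{enumerate}
Both bounds match the length of the output.
\end{theorem}

\begin{proof}
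(i) The preprocessing of Lemma~\ref{lem:triangular} costs a fixed polynomial in $n\log\ell$, which is $O(\ell^n)$ with an absolute constant. The scalar is reported through the integer $\gamma^{-2}$.

Keep the frames and loop counters as a stack on one tape. On a second tape store, in order of $j$, the records consisting of $d_j$, the first $j$ coordinates of $w_j$, and $B_{1j},\dots,B_{jj}$. At height $j\ge1$, the frame and the record have $O(j\log\ell)$ bits each. A move, a comparison, a copy of the frame, and a shift of the heads to or from height $j-1$ all take $O(j\log\ell)$ steps, since only modular additions are involved. A call of height $j$ performs $O(\ell)$ of these operations, and there are $\ell^{n-j}$ such calls. Their total cost is at most a constant times
\[
\sum_{j=1}^n\ell^{n-j+1}j\log\ell
\le\ell^n\log\ell\sum_{j\ge1}j2^{1-j}
=4\ell^n\log\ell.
\]
Each of the $\ell^n$ calls of height zero costs $O(\log\ell)$. The two tapes hold $O(n^2\log\ell)$ bits.

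(ii) We tabulate the bottom of the recursion, in the manner of the Four Russians method \cite{arlazarov}. Put $b=\lfloor\log_\ell n\rfloor$. A frame of height $b$ has $O(\log n)$ bits, and the block it produces has $\ell^b\le n$ symbols, which fit in $O(1)$ words. In polynomial time we can store the output of $\textsc{Expand}(b,\Phi)$ for every triple $\Phi$ and for $\bot$. A call of height $b$ then becomes one lookup and $O(1)$ shifts and writes.

A frame of greater height fits in $O(1)$ words, with a guard bit beside each field. Componentwise modular addition takes $O(1)$ word operations: add the words, detect through the guard bits which fields have reached the modulus, and subtract the modulus under the resulting mask. Each call of height at least $b$ thus costs $O(1)$. There are at most $2\ell^{n-b}\le2\ell^{n+1}/n$ of them.
\end{proof}

\begin{corollary}[From a tableau to a symbolic matrix]
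For every $\ell\ge2$, the symbolic form of an $n$-qudit Clifford matrix can be computed from its tableau in $O(\ell^{2n}\log\ell)$ bit operations and polynomial working space. For fixed $\ell$, the packed form takes $O(\ell^{2n}/n)$ word operations.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bits} to the $2n$-qudit state of Fact~\ref{fact:choi} and multiply $\gamma$ by $\ell^{n/2}$.
\end{proof}

\begin{remark}
The quadratic form inputs of \cite{chalee} are also covered. Translation along a support direction multiplies the amplitudes by a constant times a character, which gives one Pauli generator per direction. The equations of the support give the others. This conversion takes polynomial time; for qubits it is worked out in \cite{desilva25}.
\end{remark}

\begin{example}[A composite dimension]
For $\ell=4$ and $n=1$, the operator $g_1=\xi^2X^2Z$ generates the stabilizer group of $(\ket0+\ii\ket2)/\sqrt2$. Here $h=0$, $d_1=2$ and $B_{11}=4$. The frame $(z,q,p)$ passes through $(0,0,2)$, $(2,2,6)$ and $(0,0,2)$. The output is $0,\bot,2,\bot$, which with $\gamma=1/\sqrt2$ is the vector $(1,0,\ii,0)/\sqrt2$.
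\end{example}

\section{Discussion}

Constant work per entry is achievable well outside the stabilizer formalism. It holds for states with up to $n$ rotations, for matrices with up to $2n$ rotations, and for the whole third level of the Clifford hierarchy. Inside the formalism, constant work per output bit is achievable in every local dimension. The latter gain concerns the exact symbolic form. If an application needs one machine word per amplitude, the word count of \cite{chalee} is already optimal.

\paragraph{How the bounds arise.}
Each algorithm does almost all of its repeated work on objects much smaller than the output. For doped circuits, only the last few cores have size comparable to the full vector. For third-level gates, the cores in all $2n$ passes are smaller than the matrix by a factor of at least $n+1$. In the stabilizer recursion, long frames occur only in an exponentially small fraction of the calls.

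Two questions are left open.
\begin{itemize}
\item \textbf{More rotations.} Once the stabilizer group is trivial, every further rotation costs a full pass. We do not know whether states with $2n$ rotations, or the states $U\ket{0^n}$ for third-level gates $U$, can always be materialized in $O(2^n)$ time.
\item \textbf{The fourth level.} Marcus, Subramanian and Dall'Agnol recently showed that fourth-level gates also factor as a monomial unitary between two Clifford gates \cite{marcus}. Given such a factorization, the method of Section~\ref{sec:third} would yield $O(4^n)$ time if the graph of the permutation always had an affine hull of size $O(4^n/n)$. Our proof of that property uses the affine form of the maps $\tau_b$ and does not extend to the fourth level.
\end{itemize}

\end{document}
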